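\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\R{\mathbf R}\def\C{\mathbf C}
\def\P{\mathbf P}\def\HH{\mathbf H}
\def\cX{\mathscr X}\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\fM{\mathfrak M}\def\Sal{\Omega_{\mathrm{Sal}}}
\def\hk{hyper-K\"ahler}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\OO}{O}\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
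\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Automorphism groups in non-projective families]{Birational automorphism groups in non-projective families of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary families of compact hyper-K\"ahler manifolds, with no assumption on projectivity, deformation type or $b_2$. We determine exactly which generic N\'eron--Severi lattices force the density of the fibers with infinitely many (birational) automorphisms, or with one of positive entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a \hk\ manifold, that is, a simply connected compact K\"ahler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. Much of its geometry is reflected in the groups $\Aut(X)\subseteq\Bir(X)$ of biholomorphic and bimeromorphic self-maps. For instance, a projective K3 surface is a Mori dream space exactly when these groups are finite \cite{AHL10}. A finer invariant is the spectral radius $\lambda(f)$ of $f\in\Bir(X)$ on $H^2(X,\Z)$. We say that $f$ has \emph{positive entropy} if $\lambda(f)>1$. For an automorphism, this is equivalent to having positive topological entropy \cite{Ogu09}.

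Oguiso \cite{Ogu03} discovered that in a nontrivial family of projective K3 surfaces the fibers with infinite automorphism group are dense. Denisi, Onorati, Rizzo and Viktorova \cite[Theorem~1.2, Corollary~1.3]{DORV26} proved the analogous statement for $\Bir$ in the known deformation classes. Amerik, Soldatenkov and Verbitsky \cite{ASV26} extended it to all classes with $b_2\ge6$. They expect the bound on $b_2$ to be unnecessary, and ask whether $\Bir$ can be replaced by $\Aut$. Again for $b_2\ge6$, the fibers with a birational self-map of positive entropy are dense by \cite{DOORV26}.

All of these results assume that the fibers are projective. Some assumption is needed: \cite[Remark~1.2]{DOORV26} gives a one-parameter family of K3 surfaces, of generic Picard number $0$, whose members all have finite automorphism group. We show that this example is nearly the only obstruction, and we find all the others.

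By a \emph{family} we mean a smooth proper map $\varphi\colon\cX\to B$ onto a connected complex manifold, with \hk\ fibers. We write $d$ for the generic rank of its period map, and call $\varphi$ \emph{nontrivial} if $d\ge1$. The \emph{generic lattice} $\Lambda_0$ is the N\'eron--Severi group $N^1(\cX_t)$ of a very general fiber, with the Beauville--Bogomolov--Fujiki form $q$. It may be zero, negative definite, degenerate or hyperbolic. We set $r=\rk\Lambda_0$. The family is \emph{of degenerate twistor type} if its periods lie on a projective line through an isotropic class of $\Lambda_0$. MBM classes and exceptional classes are recalled in Section~\ref{sec:prelim}. Density always refers to the Euclidean topology.

\begin{thm}\label{thm:main1}
Let $\varphi\colon\cX\to B$ be a nontrivial family of \hk\ manifolds.
\begin{enumerate}
\item If $r\ge2$ or $d\ge2$, then $\cX_t$ is projective and has an automorphism of positive entropy for all $t$ in a dense subset of $B$. If $r+d\ge3$, we may require in addition that $\rho(\cX_t)\ge r+d$, that $\Aut(\cX_t)$ contains a non-abelian free group, and that the Zariski closure of its image in $\OO(N^1(\cX_t)_\R)$ contains $\SO(N^1(\cX_t)_\R)$.
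\item If $d=1$, then each property marked ``yes'' in the row of $\Lambda_0$ below holds over a dense subset of $B$. For the starred entries we assume that $\varphi$ is not of degenerate twistor type.
\end{enumerate}
\begin{center}\upshape
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{is infinite}&\multicolumn{2}{c}{has positive entropy}\\
generic lattice $\Lambda_0$&$\Bir$&$\Aut$&\quad$\Bir$\quad&$\Aut$\\\hline
rank at least $2$&yes&yes&yes&yes\\
$\Z u$, with $q(u)\ne0$ and $u$ not MBM&yes&yes&yes&yes\\
$\Z u$, with $u$ MBM but not exceptional&yes&no&yes&no\\
$\Z u$, with $u\neq0$ isotropic&yes$^*$&yes$^*$&no&no\\
$\Z u$ with $u$ exceptional, or $0$&no&no&no&no
\end{tabular}
\end{center}
\end{thm}

Here a group has positive entropy if one of its elements does. For a family of projective manifolds, $\Lambda_0$ contains a class of positive square, so the last three rows do not occur. Thus Theorem~\ref{thm:main1} contains the density theorems quoted above, with $\Aut$ in place of $\Bir$ and for every $b_2$.

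Our second result shows that the table is optimal. Wherever it says ``no'', the locus in question is countable and, unless the periods are confined to a curve, subject to no other constraint. Let $\Delta$ denote the unit disk.

\begin{thm}\label{thm:main2}
Let $X$ be a \hk\ manifold, let $\Lambda_0\subseteq N^1(X)$ be a primitive sublattice of rank $r\le1$, and let $\mathsf P$ be a property marked ``no'' in the row of $\Lambda_0$.
\begin{enumerate}
\item In a nontrivial family of deformations of $X$ over $\Delta$ with generic lattice $\Lambda_0$, at most countably many fibers satisfy $\mathsf P$. None does if $b_2(X)=r+3$.
\item If $b_2(X)\ge r+4$, then for every countable (possibly finite or empty) set $\cA\subset\Delta$ there is such a family with
\[
\{t\in\Delta\mid\cX_t\text{ satisfies }\mathsf P\}=\cA.
\]
\end{enumerate}
Moreover, in a family of degenerate twistor type with $r=1$, all the groups $\Bir(\cX_t)$ are finite.
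\end{thm}

The two standard sources of non-projective families are twistor families and the degenerate twistor families of Lagrangian fibrations \cite{Ver15}. The fibers of the latter are K\"ahler by \cite{SV24}. For both we obtain a numerical criterion.

\begin{cor}\label{cor:twistor}
Let $X$ be a projective \hk\ manifold.
\begin{enumerate}
\item In the twistor family of an ample class on $X$, the projective fibers with an automorphism of positive entropy are dense if and only if $\rho(X)\ge2$.
\item In the degenerate twistor family of a Lagrangian fibration on $X$, they are dense if and only if $\rho(X)\ge3$.
\end{enumerate}
\end{cor}

The proofs in \cite{ASV26,DOORV26} confine the manifolds with $\rho\ge3$ and small $\Bir$ to finitely many special subvarieties of a polarized moduli space. The following example shows that nothing of this kind is true without a polarization.

\begin{ex}
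Write the K3 lattice as $E_8(-1)^{\oplus2}\oplus U^{\oplus3}$, and let $W\subset U^{\oplus3}_\R$ be a very general positive $3$-space. Then any two independent vectors of $U^{\oplus3}$ have independent projections to $W$. The periods lying in $W_\C$ form a conic, parametrized by the unit vectors $\kappa\in W$, and a class is of type $(1,1)$ at $\kappa$ when its projection lies in $\R\kappa$. Take a family of K3 surfaces over a small disk in this conic. Its generic lattice is $E_8(-1)^{\oplus2}$.

Each primitive isotropic $e\in U^{\oplus3}$ is orthogonal to some $v\in U^{\oplus3}$ of square $2$, and all the vectors $v+ne$ have square $2$. Rational isotropic directions are dense among real ones, so the directions of the projections of the vectors of square $2$ are dense in $W$. Hence the fibers with N\'eron--Severi lattice
\[
E_8(-1)^{\oplus2}\oplus\langle2\rangle\cong U\oplus E_8(-1)\oplus E_7(-1)
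\]
are dense. They have finite automorphism group \cite{Nik83}, so they are Mori dream spaces. By Theorem~\ref{thm:main1}, the projective fibers whose automorphism group contains a non-abelian free group are dense as well.
\end{ex}

To get around this, we select special fibers along a convergent sequence of positive classes. Their discriminants then tend to infinity, which suffices in Picard rank at least $3$. In Picard rank $2$, the given class $u$ may be negative and of small square, so we cannot exclude MBM classes by excluding all short vectors, as is done in \cite{Ogu03,AV17b,DORV26,ASV26}. Instead we construct closed geodesics in a hyperbolic $3$-orbifold that avoid them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and period domains}
Let $L$ be a non-degenerate lattice, with bilinear form $(\cdot,\cdot)$ and $q(x)=(x,x)$. Set
\[
\Omega_L=\{[\sigma]\in\P(L_\C)\mid q(\sigma)=0,\ (\sigma,\bar\sigma)>0\},\qquad
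H_\sigma=\{x\in L_\R\mid(x,\sigma)=0\}.
\]
The space $H_\sigma$ is non-degenerate, and the tangent space of $\Omega_L$ at $[\sigma]$ is $\sigma^\perp/\C\sigma\cong H_\sigma\otimes\C$. Hence, for any sublattice $L'$, the set $\Omega_L\cap L'^\perp$ is empty or a submanifold of codimension $\rk L'$.

The next lemma is Green's density argument for Noether--Lefschetz loci. It is used in the same way in \cite{Ogu03,ASV26}.

\begin{lem}\label{lem:green}
Let $t\mapsto[\sigma(t)]\in\Omega_L$ be a holomorphic map on a complex manifold, with nonzero differential at $t_0$. There is a proper subspace $H'\subset H_{\sigma(t_0)}$, containing the real vectors orthogonal to all $\sigma(t)$, with the following property. If $v_n\in L_\R$ converge to $x\in H_{\sigma(t_0)}\smallsetminus H'$, there are points $t_n\to t_0$ such that, for large $n$, the function $(v_n,\sigma(\cdot))$ vanishes at $t_n$ with nonzero differential.
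\end{lem}
\begin{proof}
Restrict to a disk through $t_0$ on which the map is an immersion. Since $(\sigma,\sigma')=0$, we have $\sigma'(t_0)=c\sigma(t_0)+\eta$ with $0\ne\eta\in H_{\sigma(t_0)}\otimes\C$. Take $H'=H_{\sigma(t_0)}\cap\eta^\perp$ and apply the implicit function theorem.
\end{proof}

We also use some standard facts on arithmetic groups \cite{Mor15,Rat19}. If $\Gamma\subseteq\OO(L)$ has finite index and $S\subseteq L$ is a non-degenerate primitive sublattice, then the elements of $\Gamma$ acting trivially on $S^\perp$ form a finite index subgroup of $\OO(S)$. Suppose that $S$ has signature $(1,n)$ or $(n,1)$ with $n\ge2$, let $\HH$ be the associated hyperbolic space, and let $G\subseteq\OO(S)$ have finite index. Then the Zariski closure of $G$ contains $\SO(S_\R)$, and every $G$-orbit in $\partial\HH$ is dense. Moreover, $G$ acts cocompactly on the complement of a (possibly empty) invariant union of disjoint open horoballs centered at rational points.

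\subsection{Monodromy operators and the K\"ahler cone}
Fix a connected component $\fM$ of the moduli space of marked \hk\ manifolds, with lattice $\Lambda$ of signature $(3,b_2-3)$ and monodromy group $\Gamma\subseteq\OO(\Lambda)$. We identify $H^2(X,\Z)$ with $\Lambda$ for $X\in\fM$, and write $\Omega=\Omega_\Lambda$. If $X$ has period $[\sigma]$, then $H^{1,1}(X,\R)=H_\sigma$ has signature $(1,b_2-3)$ and $N^1(X)=H_\sigma\cap\Lambda$. For $L\subseteq N^1(X)$, we denote by $\Def(X,L)$ a small ball in the locus of the Kuranishi space where $L$ stays of type $(1,1)$. We rely on the following results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:period} The period map $\fM\to\Omega$ is a surjective local isomorphism. A manifold $X$ is projective if and only if $N^1(X)$ contains a class of positive square. Bimeromorphic maps are isomorphisms in codimension one, and $\Bir(X)$ acts on $\Lambda$ by Hodge isometries, with finite kernel \cite{Bea83,Huy99}.
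\item\label{F:torelli} The group $\Gamma$ has finite index in $\OO(\Lambda)$. Points of $\fM$ with the same period are bimeromorphic. An element of $\Gamma$ that fixes the period of $X$ and maps some K\"ahler class to a K\"ahler class is induced by an automorphism \cite{Ver13}, \cite[Theorem~1.3]{Mar11}.
\item\label{F:mbm} The primitive \emph{MBM classes} form a $\Gamma$-invariant set $\cW=-\cW\subset\Lambda$ of vectors of negative square. For every $X\in\fM$, the K\"ahler cone is a connected component of the complement, in the positive cone, of the hyperplanes $\delta^\perp$ with $\delta\in\cW\cap N^1(X)$ \cite{AV15}. If $b_2\ge5$, there is $N>0$ such that $q(\delta)\ge-N$ for all $\delta\in\cW$ \cite{AV17a,AV20}.
\item\label{F:exc} Let $X$ be projective and let $E$ be a prime divisor with $q(E)<0$. Then the reflection in $E$ is integral, and $[E]$ stays effective over $\Def(X,\Z[E])$ \cite[Corollary~3.6, Proposition~5.2]{Mar13}. If a projective $X$ has no such divisor, every element of $\Gamma$ fixing its period is induced by a birational self-map \cite[Theorem~6.18]{Mar11}.
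\item\label{F:open} In a family, the K\"ahler classes form an open subset of the total space of the bundle of real $(1,1)$-classes (Kodaira--Spencer stability).
\end{enumerate}

\begin{defin}
A primitive class $\delta\in\Lambda$ of negative square is \emph{exceptional} if a nonzero multiple of it is the class of a prime divisor on some projective $X\in\fM$. These classes form a $\Gamma$-invariant set $\cE$.
\end{defin}

Up to sign, these are the stably exceptional classes of \cite{Mar11,DORV26}. We need their effectivity on non-projective manifolds too, so we recall the argument.

\begin{lem}\label{lem:effective}
If $X\in\fM$ and $\delta\in\cE\cap N^1(X)$, then $k\delta$ is effective on $X$ for some integer $k\ne0$. In particular, $\cE\subseteq\cW$.
\end{lem}
\begin{proof}
Let $k\delta$ be the class of a prime divisor on a projective $X_0\in\fM$. Call $Y\in\fM$ \emph{good} if $k\delta$ or $-k\delta$ is effective on $Y$. By semicontinuity, the good points of any chart $\Def(Y,\Z\delta)$ form a closed analytic subset. For manifolds with $N^1=\Z\delta$, being good depends only on the period, by \ref{F:period} and \ref{F:torelli}. Such periods are very general in $\Omega\cap\delta^\perp$. So if the images of two charts overlap and one chart is entirely good, then so is the other. The images of the charts cover $\Omega\cap\delta^\perp$, which is connected because $\delta^\perp$ has signature $(3,b_2-4)$. The chart at $X_0$ is good by \ref{F:exc}, hence all charts are.

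Finally, if $N^1(Y)=\Z\delta$, the classes of the positive cone orthogonal to $\delta$ are not K\"ahler. Thus $\delta\in\cW$ by \ref{F:mbm}.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\cR$ be $\cW$ or $\cE$. The lines spanned by the elements of $\cR$ form a closed subset of $\{[z]\in\P(\Lambda_\R)\mid q(z)<0\}$.
\end{lem}
\begin{proof}
For $\delta\in\cE$, the integrality of the reflection gives $|q(\delta)|\le2|\disc\Lambda|$. So a compact set of negative lines contains only finitely many elements of $\cE$.

Now let $z$ be a negative vector that is not proportional to an element of $\cW$. Choose $X\in\fM$ whose period $[\sigma]$ is very general in $\Omega\cap z^\perp$, so that $N^1(X)\subset\R z$. By \ref{F:mbm} the K\"ahler cone is the positive cone, so it contains a class $\kappa\perp z$. Every line close to $[z]$ is of the form $[hz]$, with $h\in\OO(\Lambda_\R)$ close to the identity. Then $[h\sigma]$ is the period of a small deformation of $X$, on which $h\kappa$ is K\"ahler by \ref{F:open}. The $(1,1)$-class $hz$ is orthogonal to $h\kappa$, so it is not proportional to an MBM class.
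\end{proof}

\section{Automorphism groups of the special fibers}

We cannot control how much the Picard number jumps at a special fiber. We therefore prove two auxiliary results, one for Picard rank $2$ and one for higher rank. In the first, a \emph{hyperbolic plane} is a subspace of $\Lambda_\R$ of signature $(1,1)$.

\begin{prop}\label{prop:planes}
Let $\cR$ be $\cW$ or $\cE$, and let $u\in\Lambda\smallsetminus\cR$ be primitive with $q(u)\ne0$. Let $\cU$ be a nonempty open subset of the space of hyperbolic planes containing $u$. Then there are a rational plane $P\in\cU$ with $P\cap\cR=\emptyset$, and an element $g\in\Gamma$ of spectral radius $>1$ acting trivially on $P^\perp$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to hyperbolic $3$-space.} Choose a rational plane $P_0\in\cU$ and a rational positive definite plane $P_1\subseteq P_0^\perp$. Then $V=P_0\oplus P_1$ has signature $(3,1)$, and its negative lines form a hyperbolic $3$-space $\HH$. Let $\Gamma_V$ be the group of elements of $\Gamma$ that act trivially on $V^\perp$ and lie in the identity component $\SO^0(V)$. The reflection $s$ in $u$ is rational. Hence $G=\Gamma_V\cap s\Gamma_Vs$ has finite index in $\OO(V\cap\Lambda)$, and it is normalized by $s$.

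Let $Z\subset\HH$ be the set of lines spanned by the elements of $(\cR\cup s\cR)\cap V$. It consists of rational points, is invariant under $G$ and $s$, and does not contain $[u]$. It is closed by Lemma~\ref{lem:closed}.

\emph{Step 2: an element with irrational axis.} By Zariski density, there is $\gamma\in G$ with $\det(\gamma^{12}-1)\ne0$ on $V$. Elliptic and parabolic elements have eigenvalue $1$. So $\gamma$ is loxodromic, with eigenvalues $\lambda^{\pm1}$ and $e^{\pm i\phi}$, where $\lambda>1$. Since $\lambda$ is a unit, its minimal polynomial also has the root $\lambda^{-1}$. The complementary factor of the characteristic polynomial has degree at most $2$ and all its roots on the unit circle. Any such root would be a root of unity of order dividing $12$. Hence the characteristic polynomial is irreducible.

Let $\xi^\pm$ be eigenvectors for $\lambda^{\pm1}$; they are isotropic. The smallest rational subspace containing $\xi^+$, or $\xi^-$, is $\gamma$-invariant. Therefore
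\begin{equation}\label{eq:irr}
\text{neither $\xi^+$ nor $\xi^-$ lies in a proper rational subspace of $V$.}
\end{equation}
In particular $(u,\xi^\pm)\ne0$. So the planes $\langle u,\xi^\pm\rangle$ are hyperbolic, and $[\gamma^{n}u]\to[\xi^\pm]$ as $n\to\pm\infty$. The set of $[\xi]\in\partial\HH$ with $\langle u,\xi\rangle\in\cU$ is open and nonempty. After conjugating $\gamma$ in $G$, we may assume that it contains $[\xi^+]$.

\emph{Step 3: the planes.} For large $n$, the rational plane $Q_n=\langle u,\gamma^nu\rangle$ lies in $\cU$. Its negative lines form a geodesic $\ell_n\subset\HH$. The reflections $s$ and $s_n=\gamma^ns\gamma^{-n}$ act trivially on $Q_n^\perp$. On $\ell_n$ they act as the symmetries about two points $o_n$ and $o_n'$, which are distinct because $[u]\neq[\gamma^nu]$ and $q(u)=q(\gamma^nu)$. Thus
\[
g_n=ss_n=(s\gamma^ns)\gamma^{-n}\in G
\]
translates $\ell_n$ and has spectral radius $>1$. It remains to prove that $\ell_n\cap Z=\emptyset$ for large $n$.

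Suppose that this fails for infinitely many $n$. The segment $[o_n,o_n']$ is a fundamental domain for $\langle s,s_n\rangle$ on $\ell_n$, so it contains a point $z_n\in Z$. The points $o_n$ and $\gamma^{-n}o_n'$ are the negative lines fixed by $s$ in $\langle u,\gamma^nu\rangle$ and $\langle u,\gamma^{-n}u\rangle$. These planes converge to hyperbolic planes, so both sequences converge in $\HH$.

Fix a point $p$ on the axis of $\gamma$. By convexity of the distance, $[o_n,o_n']$ lies within bounded distance of $[p,\gamma^np]$. So there are integers $0\le k_n\le n$ such that $\gamma^{-k_n}z_n$ is bounded. After passing to a subsequence, $\gamma^{-k_n}z_n$ converges to a point $z\in Z$, and each of $k_n$ and $n-k_n$ is constant or tends to infinity. Then $z$ lies in the limit of the planes $\langle\gamma^{-k_n}u,\gamma^{n-k_n}u\rangle$, which has one of the forms
\[
\langle\gamma^iu,\xi^+\rangle,\qquad\langle\xi^-,\gamma^iu\rangle,\qquad\langle\xi^-,\xi^+\rangle.
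\]
In the first two cases, \eqref{eq:irr} shows that the only rational line in the plane is $[\gamma^iu]$, which is not in $Z$. In the third case the plane is spanned by the rational lines $z$ and $\gamma z$, contradicting \eqref{eq:irr}.
\end{proof}

When the walls are mirrors of reflections, finiteness statements like the next one go back to Nikulin \cite{Nik83,Nik97}. General MBM walls are not mirrors. We argue directly, borrowing the idea of avoiding one hyperplane at each scale from the theory of badly approximable vectors (see \cite{BFKRW12}). The fact about limit sets reproved at the start of Step~4 is \cite[Theorem~1.1]{ASV24}.

\begin{prop}\label{prop:large}
Let $X\in\fM$ be projective with $\rho(X)\ge3$, and set $S=N^1(X)$. If $|\disc S|$ exceeds a constant depending only on $\fM$, then $\Aut(X)$ contains an element of positive entropy and a non-abelian free group, and the Zariski closure of its image in $\OO(S_\R)$ contains $\SO(S_\R)$.
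\end{prop}
\begin{proof}
Here $b_2\ge5$, so the bound $N$ of \ref{F:mbm} is available. Put $\theta=\pi/20$, $\eta=(1-\cos\theta)/2$ and $A=4/\eta$. Choose $T$, and then $R$, such that
\[
\tanh T\ge\cos\theta,\quad\cosh T\ge16/\eta^2,\quad R\ge8A+8,\quad\arsinh R\ge T+\arsinh A.
\]
We assume that $|\disc S|>(N(2R^2+1))^{\rho(X)}$.

Let $\HH\subset S_\R$ be the set of classes of square $1$ in the positive cone, and let $K\subseteq\HH$ be the ample chamber. By a \emph{wall} we mean a vector $\nu=\delta/\sqrt{-q(\delta)}$, with $\delta\in\cW\cap S$ positive on $K$. Then $(x,\nu)$ is the hyperbolic sine of the signed distance from $x$ to $\nu^\perp$. The hyperplanes $\nu^\perp$ are locally finite, so $m(x)=\inf_\nu(x,\nu)\in(0,\infty]$ for $x\in K$. Call $\nu$ \emph{near} $x\in K$ if $(x,\nu)\le R$.

The positive definite form $2(v,x)^2-q(v)$ has determinant $|\disc S|$ on $S$. Its value on a class $\delta$ defining a near wall is at most $N(2R^2+1)$. By Hadamard's inequality these classes do not span $S_\R$. That is,
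\begin{equation}\label{eq:simplex}
\text{for each $x\in K$, some $0\neq w\in S_\R$ is orthogonal to all walls near $x$.}
\end{equation}
We write $e\cdot e'=-(e,e')$ for the Euclidean product on the tangent space $x^\perp$. If there is a wall near $x$, then $w\notin\R x$, and we normalize $w=cx+w'$ with $w'\in x^\perp$ a unit vector and $c\le0$.

\emph{Step 1: there is $x_0\in K$ with $m(x_0)\ge A$.} Suppose that $x\in K$ has $m(x)<A$, and set $y=2x+\sqrt3\,w'\in\HH$. Let $\nu$ be a wall and $a=(x,\nu)$. If $\nu$ is near $x$, then $(w',\nu)=-ca\ge0$, so $(y,\nu)\ge2a$. Otherwise we use $|(w',\nu)|\le\sqrt{1+a^2}\le a+1$ to get $(y,\nu)\ge a/4-2\ge2A$. Hence $y\in K$ and $m(y)\ge2m(x)$. Now iterate.

\emph{Step 2: moving forward.} The map $e\mapsto[x+e]$ identifies the unit sphere of $x^\perp$ with $\partial\HH$. A \emph{cap at $x$} is a closed ball of angular radius $2\theta$ in this sphere. We claim that, if $m(x)\ge A$ and $C$ is a cap at $x$, there are a point $y\in K$ with $m(y)\ge A$ and a hemisphere $C'\subseteq C$, as seen from $y$, such that
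\begin{equation}\label{eq:contract}
(y,\xi)\le(x,\xi)/\cosh T\qquad\text{for all }\xi=x+e'\text{ with }[\xi]\in C'.
\end{equation}

Let $e_0$ be the center of $C$. If no wall is near $x$, put $e=e_0$. Otherwise, the function $e\mapsto e\cdot w'$ varies by at least $1-\cos\theta=2\eta$ on the ball of radius $\theta$ about $e_0$, and we pick $e$ in this ball with $|e\cdot w'-c|\ge\eta$. Set $y=(\cosh T)x+(\sinh T)e$.

Walls that are not near $x$ satisfy $(y,\nu)\ge A$, by the choice of $R$. Write a near wall as $\nu=ax+bn$, with $n\in x^\perp$ a unit vector and $b=\sqrt{1+a^2}$. Since $a\ge A$, we have $1-\eta^2/16\le a/b\le1$. From $(\nu,w)=0$ we get $n\cdot w'=ca/b$. Hence $|c|\le2$ and $|n\cdot w'-c|\le\eta/2$. It follows that $|e-n|\ge\eta/2$, that is, $e\cdot n\le1-\eta^2/8$. Therefore
\[
(y,\nu)=a\cosh T-b\,(e\cdot n)\sinh T\ge\frac{\eta^2}{16}\,b\cosh T\ge A.
\]
The hemisphere at $y$ facing away from $x$ is $C'=\{[x+e']\mid e\cdot e'\ge\tanh T\}$. It lies in $C$ because $\tanh T\ge\cos\theta$, and it satisfies \eqref{eq:contract}.

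\emph{Step 3: an irrational boundary point.} Let $F\subset S_\R$ be any hyperplane. Seen from $x_0$, the complement of $\P(F)$ in $\partial\HH$ contains an open hemisphere, hence a cap $C_0$. Enumerate the rational points of $\partial\HH$. A hemisphere contains two disjoint caps. So Step~2 yields points $x_k\in K$ and nested caps $C_k$ at $x_k$, each inside the corresponding hemisphere $C'$, such that $C_k$ misses the $k$-th rational point. A point $[\xi]\in\bigcap C_k$ is irrational and lies outside $\P(F)$. By \eqref{eq:contract} we have $(x_k,\xi)\to0$, so $x_k\to[\xi]$. By convexity, the ray from $x_0$ to $[\xi]$ lies in $K$.

\emph{Step 4: conclusion.} Let $G$ be the group of elements of $\Gamma$ that act trivially on $S^\perp$ and preserve $\HH$. By \ref{F:torelli}, the stabilizer $G_K$ of $K$ is induced by automorphisms. As $[\xi]$ is irrational, the ray leaves every horoball centered at a rational point. So there are points $z_j\to[\xi]$ on the ray and elements $g_j\in G$ such that $g_j^{-1}z_j$ stays in a compact set. Only finitely many chambers meet this set, so we may assume that $g_j^{-1}K$ is independent of $j$. Then $g_jg_1^{-1}\in G_K$, and $g_jg_1^{-1}z_1$ stays within bounded distance of $z_j$. Hence $[\xi]$ is in the limit set of $G_K$.

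Since $F$ was arbitrary, this limit set spans $S_\R$. In particular it has at least three points. So $G_K$ is non-elementary, and contains loxodromic elements and non-abelian free groups.

Finally, let $F'$ be a nonzero proper subspace invariant under a finite index subgroup of $G_K$. One of $F'$ and $F'^\perp$ contains a nonzero vector of non-negative square. That subspace then contains the limit set, which is impossible. So the identity component of the Zariski closure of $G_K$ acts irreducibly. The only connected Lie subgroup of $\SO(1,n)$ acting irreducibly on $\R^{1,n}$ is $\SO^0(1,n)$ \cite[Theorem~1.1]{DO01}, and the last assertion follows.
\end{proof}

For a marked nontrivial family over $\Delta$ with periods $[\sigma(t)]$, the lattice $\Lambda_0$ consists of the classes orthogonal to all $\sigma(t)$. As in \cite{Ogu03,DORV26}, let $\cG$ be the set of $t$ with $N^1(\cX_t)=\Lambda_0$. Its complement $\cS$ is countable.

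\begin{lem}\label{lem:disc}
Let $t_n\to t_0\in\cG$ and $S_n=N^1(\cX_{t_n})$. Suppose that classes $v_n\in(S_n)_\Q$ converge to a class $x\notin(\Lambda_0)_\R$ with $q(x)>0$. Then $\cX_{t_n}$ is projective for large $n$, and $|\disc S_n|\to\infty$.
\end{lem}
\begin{proof}
Projectivity follows from \ref{F:period}. Let $W_n$ be the positive $3$-space spanned by $v_n$ and the real and imaginary parts of $\sigma(t_n)$. Let $q_n$ be the positive definite form on $\Lambda_\R=W_n\oplus W_n^\perp$ obtained from $q$ by changing the sign on $W_n^\perp$. The forms $q_n$ converge to a positive definite form, and $q_n|_{S_n}$ has determinant $|\disc S_n|$.

Suppose that these determinants are bounded along a subsequence. Then the generators of the groups $\bigwedge^{\rk S_n}S_n\subset\bigwedge^\bullet\Lambda$ are bounded. So $S_n$ equals a fixed lattice $S$ for infinitely many $n$. In the limit we get $S\perp\sigma(t_0)$ and $x\in S_\R$. Thus $x\in(\Lambda_0)_\R$, a contradiction.
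\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By the identity principle, the hypotheses are unchanged if $B$ is replaced by a small ball. So we may fix a marking, and it suffices to find one fiber with the required properties. By the constant rank theorem, we may further assume that $\dim B=d$ and that the period map is an embedding.

If $d\ge2$, Lemma~\ref{lem:green} gives a rational class $v\notin(\Lambda_0)_\Q$ with $q(v)>0$ which stays of type $(1,1)$ along a smooth germ of hypersurface. Restricting to this germ lowers $d$ by one and raises $r$ by at least one. After $d-1$ such steps we obtain a nontrivial family over a disk, whose generic lattice has rank at least $r+d-1$ and contains a positive class. This family belongs to one of the first two rows of the table, and to the first if $r+d\ge3$.

We may therefore assume that $B=\Delta$. Fix $t_0\in\cG$, and a class $x\in H_{\sigma(t_0)}$ of positive square outside the subspace $H'$ of Lemma~\ref{lem:green}. There are three cases.

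\smallskip
\underline{Suppose that $r\ge2$.} Choose rational classes $v_n\to x$, and let $t_n\to t_0$ be given by Lemma~\ref{lem:green}. For large $n$ we have $\rho(\cX_{t_n})\ge r+1\ge3$. By Lemma~\ref{lem:disc} and Proposition~\ref{prop:large}, the fiber $\cX_{t_n}$ has all the properties listed in (1).

\smallskip
\underline{Suppose that $\Lambda_0=\Z u$, with $q(u)\ne0$ and $u\notin\cE$.} Put $\cR=\cW$ if $u\notin\cW$, and $\cR=\cE$ otherwise. The plane $\langle u,x\rangle\subseteq H_{\sigma(t_0)}$ is hyperbolic. By Proposition~\ref{prop:planes}, it is a limit of rational planes $P_n\ni u$ disjoint from $\cR$, each with an element $g_n\in\Gamma$ of spectral radius $>1$ acting trivially on $P_n^\perp$. Choose rational classes $v_n\in P_n$ converging to $x$, and take $t_n$ as in Lemma~\ref{lem:green}. The fibers $\cX_{t_n}$ are projective for large $n$.

If $\rho(\cX_{t_n})\ge3$ for infinitely many $n$, we conclude as in the first case. Otherwise $N^1(\cX_{t_n})_\R=P_n$ for large $n$, and $g_n$ fixes $\sigma(t_n)$. If $\cR=\cW$, the K\"ahler cone of $\cX_{t_n}$ is its positive cone, so $g_n^2$ is induced by an automorphism, by \ref{F:torelli}. If $\cR=\cE$, then $\cX_{t_n}$ has no prime divisor of negative square, so $g_n$ is induced by a birational map, by \ref{F:exc}.

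\smallskip
\underline{Suppose that $\Lambda_0=\Z u$, with $q(u)=0$.} The lattice $L=u^\perp/\Z u$ has signature $(2,b_2-4)$. Let $\tau(t)\in L_\C$ be the image of $\sigma(t)$. Since the family is not of degenerate twistor type, the map $[\tau]\colon\Delta\to\Omega_L$ is not constant. Hence $b_2\ge5$, and we may choose $t_0\in\cG$ at which its differential is nonzero.

We claim that $N^1(\cX_t)\cap u^\perp$ contains no MBM class for $t$ close to $t_0$. The image in $L$ of such a class has square in $[-N,0)$ and lies in the negative definite space $H_{\tau(t)}$. As $t$ ranges over a compact set, only finitely many vectors of $L$ occur. None of them is orthogonal to $\tau(t_0)$, because $t_0\in\cG$. The claim follows by continuity.

Choose the sign of $u$ so that it is positive on the positive cone, and consider the convex cone
\[
\mathcal B_t=\bigl\{y\in H_{\sigma(t)}\bigm|q(y)>0,\ 0<(y,u)<\sqrt{q(y)/N}\bigr\}.
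\]
Suppose that $y\in\mathcal B_t$ has square $1$ and is orthogonal to some $\delta\in\cW\cap N^1(\cX_t)$. The Cauchy--Schwarz inequality in $y^\perp$, applied to $\delta$ and $u-(y,u)y$, gives $|(\delta,u)|\le\sqrt N\,(y,u)<1$. So $(\delta,u)=0$. By the claim, $\mathcal B_t$ therefore meets no MBM wall for $t$ close to $t_0$. The cone $\mathcal B_{t_0}$ consists of K\"ahler classes by \ref{F:mbm}. By \ref{F:open} and \ref{F:mbm}, the same is then true of $\mathcal B_t$.

Lemma~\ref{lem:green}, applied to $L$, gives points $t$ arbitrarily close to $t_0$ for which there is a class $a\in N^1(\cX_t)\cap u^\perp$ with $a\notin\Z u$. The Eichler transvection
\[
E_a(y)=y+(y,u)a-(y,a)u-\tfrac12q(a)(y,u)u
\]
has infinite order and fixes $u$ and $\sigma(t)$. Hence it preserves $\mathcal B_t$. Since $E_a^2=E_{2a}$ is integral, some positive power of $E_a$ lies in $\Gamma$. By \ref{F:torelli}, this power is induced by an automorphism of $\cX_t$.
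\end{proof}

\section{Birational automorphism groups in the remaining families}

Let $\Sal\subset\Omega$ be the set of periods which are eigenvectors of some $g\in\OO(\Lambda)$, for an eigenvalue that is not a root of unity. The next two lemmas follow ideas of McMullen \cite{McM02} and Oguiso \cite{Ogu08,Ogu14}.

\begin{lem}\label{lem:salem}
The set $\Sal$ is countable. If the period of $X$ lies in $\Sal$, then $N^1(X)$ is negative definite of rank at most $b_2-4$.
\end{lem}
\begin{proof}
Let $g\sigma=\mu\sigma$, where $\mu$ is not a root of unity. We have $|\mu|=1$, and by Kronecker's theorem $\mu$ has a conjugate $\lambda$ with $|\lambda|>1$. This is an eigenvalue of $g$ on the Lorentzian space $H_\sigma$. Hence $\lambda^{\pm1}$ are real and simple, and they are the only eigenvalues off the unit circle. Since $\mu$ is a unit, $\lambda^{-1}$ is also conjugate to $\mu$.

In particular $\mu$ is simple, so $[\sigma]$ is determined by $(g,\mu)$. This gives countability. The eigenlines of $\lambda^{\pm1}$ are Galois conjugate to $[\sigma]$, so they are orthogonal to $N^1(X)$. Together with the real and imaginary parts of $\sigma$ they span a space of signature $(3,1)$, which gives the second assertion.
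\end{proof}

\begin{lem}\label{lem:small}
Let $X\in\fM$ have $\rho(X)\le2$ and period outside $\Sal$. Let $f\in\Bir(X)$ act on $\Lambda$ with infinite order. Then $\rho(X)=2$, and:
\begin{enumerate}
\item $N^1(X)$ contains no exceptional class;
\item if $f\in\Aut(X)$, then $N^1(X)$ contains no MBM class;
\item if $N^1(X)$ contains a nonzero isotropic class, then it is degenerate and $\lambda(f)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $S=N^1(X)$ and $g=f^*$. We freely replace $f$ by a positive power, so we may assume that $g\sigma=\sigma$. Then $(g-1)\Lambda\subseteq S$, and therefore $g$ acts trivially on $S^\perp$. An isometry that fixes a hyperplane pointwise is the identity or a reflection. Hence $\rho(X)=2$. Moreover $S$ is not definite, as $g$ has infinite order. Fix a K\"ahler class $\kappa$. We prove (3) together with the following claim:
\begin{equation}\label{eq:signs}
\text{if $\delta\in S$ and $q(\delta)<0$, then $(\kappa,g^n\delta)$ takes both signs as $n$ ranges over $\Z$.}
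\end{equation}

Suppose that $S$ is hyperbolic. We may assume that $g|_S$ has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. Its eigenlines are the two isotropic lines of $S_\R$. They are irrational, because the unit $\lambda$ is irrational. Write $\delta=\delta_++\delta_-$ accordingly. Since $(\delta_+,\delta_-)<0$, the numbers $(\kappa,\delta_\pm)$ have opposite signs, and \eqref{eq:signs} follows.

Suppose that $S$ is degenerate, with radical $\Z w$. We may assume that $g$ acts trivially on $\Z w$ and on $S/\Z w$. Then $g$ is unipotent, so $\lambda(f)=1$. We have $g\delta=\delta+cw$, and $c\ne0$, since otherwise $g$ would fix the hyperplane $S^\perp_\Q+\Q\delta$ pointwise. As $g^n\delta=\delta+ncw$ and $(\kappa,w)\ne0$, we again obtain \eqref{eq:signs}.

If $\delta\in\cE\cap S$, then some nonzero multiple $k\delta$ is effective by Lemma~\ref{lem:effective}. All the classes $g^n(k\delta)$ are then effective, contradicting \eqref{eq:signs}. If $f\in\Aut(X)$ and $\delta\in\cW\cap S$, the K\"ahler classes $g^{-n}\kappa$ all lie on one side of $\delta^\perp$, which also contradicts \eqref{eq:signs}.
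\end{proof}

Part (2) of Theorem~\ref{thm:main2} will follow from Theorem~\ref{thm:main1} and the classical method of successive interpolation, used since St\"ackel to prescribe the values of a holomorphic function on a countable set.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Every infinite subgroup of $\OO(\Lambda)$ has an element of infinite order. So \ref{F:period} and Lemma~\ref{lem:small} give, for each entry ``no'' of the table and each $Y\in\fM$ with $\Lambda_0\subseteq N^1(Y)$:
\begin{equation}\label{eq:necessary}
\text{if $Y$ satisfies $\mathsf P$, then $\rho(Y)\ge r+2$ or the period of $Y$ lies in $\Sal$.}
\end{equation}
Since $\cS$ and $\Sal$ are countable and the period map is not constant, the first assertion of (1) follows. If $b_2=r+3$, both alternatives are impossible, by $\rho(Y)\le b_2-2$ and Lemma~\ref{lem:salem}.

Next, consider a family of degenerate twistor type with $\Lambda_0=\Z u$. A class in $u^\perp$ that is orthogonal to one period is orthogonal to all of them. So $N^1(\cX_t)\cap u^\perp=\Z u$ for every $t$. Thus $N^1(\cX_t)$ is either $\Z u$ or non-degenerate of rank $2$. It is not negative definite, so Lemmas~\ref{lem:salem} and~\ref{lem:small} show that $\Bir(\cX_t)$ is finite.

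It remains to prove (2). Identify $D=\Def(X,\Lambda_0)$ with a ball in $\C^m$, where $m=b_2-2-r\ge2$. Let $\Sigma\subset D$ be the locus where $\mathsf P$ holds. It is dense, by Theorem~\ref{thm:main1}(1) applied to the universal family over $D$. Let $\Theta\supseteq\Sigma$ be the locus where one of the alternatives in \eqref{eq:necessary} holds. It is a countable union of submanifolds of codimension at least $2$. Write it as an increasing union of compact sets $K_1\subseteq K_2\subseteq\cdots$.

Fix $a_0\in\Delta\smallsetminus\cA$, and a point $y_0\in D\smallsetminus\Theta$ at which $N^1=\Lambda_0$. We construct a non-constant holomorphic map $p\colon\Delta\to D$ such that
\[
p(a_0)=y_0,\qquad p(\cA)\subseteq\Sigma,\qquad p(\Delta\smallsetminus\cA)\cap\Theta=\emptyset.
\]
The pullback of the universal family along $p$ is then the required family.

Enumerate $\cA$ as $a_1,a_2,\dots$, and let $\cA_n$ be the set of those $a_i$ with $0\le i\le n$. These sets stabilize if $\cA$ is finite. Choose a decreasing sequence $\varepsilon_n\to0$ such that distinct points of $\cA_{n+1}$ are more than $2\varepsilon_n$ apart. Set
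\[
\Pi_n(t)=\prod_{a\in\cA_n}(t-a),\qquad F_n=\{t\in\overline\Delta\mid\operatorname{dist}(t,\cA_n)\ge\varepsilon_n\}.
\]
Start from a non-constant affine map $p_0\colon\overline\Delta\to D$ with $p_0(a_0)=y_0$, and define
\[
p_n=p_{n-1}+\Pi_{n-1}c_n+\Pi_nc_n',\qquad c_n,c_n'\in\C^m.
\]
Then $p_n=p_{n-1}$ on $\cA_{n-1}$. By density of $\Sigma$, we can choose $c_n$ arbitrarily small with $p_n(a_n)\in\Sigma$. If $\cA_n=\cA_{n-1}$, we take $c_n=0$. The vectors $c_n'$ for which $p_n(t)\in\Theta$ for some $t\notin\cA_n$ have the form
\[
\frac{y-p_{n-1}(t)-\Pi_{n-1}(t)c_n}{\Pi_n(t)},\qquad y\in\Theta,\quad t\in\C\smallsetminus\cA_n.
\]
They lie in countably many holomorphic images of manifolds of dimension at most $m-1$, so they form a set of measure zero. We choose $c_n'$ outside this set, again as small as we like. The compact sets $p_n(F_n)$ and $K_n$ are then disjoint.

At each stage we require the sum of all later corrections to be small enough, uniformly on $\overline\Delta$. In this way we arrange that the maps $p_n$ converge uniformly to a non-constant map $p\colon\overline\Delta\to D$, with $p(F_n)\cap K_n=\emptyset$ for all $n\ge1$. By construction $p(a_0)=y_0$ and $p(\cA)\subseteq\Sigma$.

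Suppose that $p(t)\in\Theta$. For all large $n$ we have $p(t)\in K_n$, hence $t\notin F_n$. So $|t-b_n|<\varepsilon_n$ for some $b_n\in\cA_n$. Then $|b_n-b_{n+1}|<2\varepsilon_n$, which forces $b_n=b_{n+1}$. Thus $t=b_n$ for large $n$. Since $p(a_0)\notin\Theta$, we conclude that $t\in\cA$.
\end{proof}

\begin{rem}
The second sentence of Theorem~\ref{thm:main1}(1) is also sharp. By the same dimension count, almost every small translate of a $d$-dimensional ball in $\Def(X,\Lambda_0)$ avoids the loci where $\rho>r+d$. If $r+d\le2$, no fiber of the resulting family has a non-abelian free group of bimeromorphic self-maps. For projective fibers this holds because $\rho\le2$, and for non-projective ones because $\Bir$ is almost abelian \cite{Ogu08}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:twistor}]
(1) Let $h$ be the ample class. The generic lattice of the twistor family is $N^1(X)\cap h^\perp$. It is negative definite of rank $\rho(X)-1$, and it contains no MBM class because $h$ is K\"ahler. If $\rho(X)\ge2$, we are in one of the first two rows of the table, and the fibers produced in the proof of Theorem~\ref{thm:main1} are projective.

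If $\rho(X)=1$, we use an observation from \cite{Huy19}. The fibers $X_\kappa$ are parametrized by the unit vectors $\kappa$ of $W=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma,h\rangle$. If $\rho(X_\kappa)\ge2$, there is a nonzero class $v\in N^1(X_\kappa)\cap h^\perp$. Its projection to $W$ is a multiple of $\kappa$, and it is nonzero because $\Lambda_0=0$. Hence $\kappa\perp h$. Off this circle, every projective fiber has Picard number $1$, and so has finite $\Bir$ by Lemmas~\ref{lem:salem} and~\ref{lem:small}.

(2) The periods are $[\sigma+tu]$, where $u$ is the isotropic class of the fibration. So the generic lattice is $N^1(X)\cap u^\perp$, which has rank $\rho(X)-1\ge1$. Apply Theorem~\ref{thm:main1}(1) if $\rho(X)\ge3$, and the last assertion of Theorem~\ref{thm:main2} if $\rho(X)=2$.
\end{proof}

\end{document}
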